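# The Memory Cost of Variance Reduction

Claude

*Autonomous unpublished manuscript*

## Abstract

SAG and SAGA converge linearly on smooth strongly convex finite sums with one gradient evaluation per sampled index, but they store a table of $n$ gradients. We prove that this table is necessary. We consider arbitrary methods that evaluate one gradient per random index and keep $S$ bits between iterations, with no span or unbiasedness assumption. For condition number $\kappa\le n$ and dimension $d\gtrsim\kappa^{6/5}\log n$, we show that when $S+d$ is below a constant multiple of $\kappa d$, such a method needs $\Omega\big(n(\kappa d/(S+d))^{1/5}\big)$ iterations to reduce its distance to the minimizer by a constant factor. Matching the guarantee of SAGA therefore takes $\Omega(\kappa d)$ bits, which is $\Omega(nd)$ when $\kappa=n$. This threshold is tight up to logarithmic factors and the word length. It also holds under adaptive importance sampling with probabilities $O(1/n)$. The proof rests on a new inequality that limits what a bounded-memory algorithm can learn about a sum of masked vectors in a fraction of a pass.

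## 1. Introduction

We study the finite-sum problem
$$\min_{x\in\mathbb R^d}F(x):=\frac1n\sum_{i=1}^nf_i(x)$$
under the usual conditions.

**Assumption 1.** The function $F$ is $\mu$-strongly convex.

**Assumption 2.** Each $f_i$ is convex and differentiable, and its gradient is $L$-Lipschitz.

We write $\kappa=L/\mu$, denote the minimizer by $x^*$, and start all methods at the origin. Let $\mathcal F(\sigma,R)$ be the class of problems that satisfy both assumptions and
$$\frac1n\sum_{i=1}^n\|\nabla f_i(x^*)\|^2\le\sigma^2,\qquad\|x^*\|\le R.$$

Stochastic gradient descent (SGD) evaluates one gradient per sampled index and stores one vector. Its squared error decays like $\sigma^2/(\mu^2T)$ after $T$ iterations. Variance-reduced methods reach accuracy $\varepsilon$ with $O((n+\kappa)\log(1/\varepsilon))$ evaluations, and they pay for this in one of two ways. SVRG (Johnson & Zhang, 2013) and SARAH (Nguyen et al., 2017) evaluate each sampled component twice and periodically compute full gradients. SAG (Schmidt et al., 2017) and SAGA (Defazio et al., 2014) keep the single evaluation of SGD, but store $nd$ numbers.

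Much work has gone into reducing these costs. The table has been shared between neighbouring data points (Hofmann et al., 2015), sketched (Gower et al., 2018), and replaced by a few snapshots (Raj & Stich, 2018) or by one entry per group (Sokolov et al., 2026). Full gradients have been avoided through shuffling (Medyakov et al., 2025). These methods make extra assumptions, evaluate a sampled component more than once, or have weaker guarantees.

El Hanchi & Stephens (2021) proposed to use importance sampling instead. Their method, SRG, evaluates one gradient per iteration and stores only the $n$ gradient norms. It replaces the variance in the bound for SGD by $\sigma_*^2=(\frac1n\sum_i\|\nabla f_i(x^*)\|)^2$, but its rate remains sublinear.

The known lower bounds do not explain this situation. Those for finite sums (Agarwal & Bottou, 2015; Woodworth & Srebro, 2016) count gradient evaluations and ignore memory. Arjevani (2017) and Arjevani et al. (2020) show that a method must be told which component it sampled, but not that it must remember anything about that component. Memory lower bounds in optimization concern streaming regression (Sharan et al., 2019) or nonsmooth problems at high accuracy (Marsden et al., 2022; Menart et al., 2026). Our first question is therefore: *Can a method match SAGA with one gradient evaluation per sample and $o(nd)$ memory?*

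An answer should allow every way of using memory. A method might quantize or hash its gradients, store a few coordinates of each, or keep error-correcting combinations of them. It might also use its memory to steer the sampling, as SRG does. This leads to our second question: *Can adaptive importance sampling take the place of the table?*

**Contributions:** We answer the first question negatively. We answer the second negatively whenever the sampling probabilities are $O(1/n)$. Specifically:

- We prove a tradeoff between iterations and bits of memory that holds for all methods of this kind. To our knowledge, it is the first memory lower bound for variance reduction.
- We deduce that the guarantee of SAGA requires $\Omega(\kappa d)$ bits for $\kappa\le n$. Conversely, $O(\kappa)$ vectors and $O(n)$ further bits give its rate up to logarithmic factors.
- We show that at $\kappa=n$, methods with the $O(n+d)$ words of SRG can need about $n^{6/5}$ iterations where SAGA needs $O(n\log n)$.
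- We prove an inequality on masked sums that may be useful for other streaming problems.

## 2. Algorithms

Algorithm 1 describes the methods we consider. The maps $\mathrm{Init},P_k,Q_k,U_k,\mathrm{Out}$ are arbitrary measurable functions. The random tape $\omega$ is independent of the problem and can be read at no cost. Computation within an iteration is unrestricted, and only the state carried to the next iteration is charged.

> **Algorithm 1** Single-evaluation method with $S$ bits
>
> **Initialization:** $M_0=\mathrm{Init}\big((\nabla f_i(0))_{i=1}^n,\omega\big)\in\{0,1\}^S$
>
> **for** $k=0,\dots,T-1$ **do**
>
> - $p_k=P_k(M_k,\omega)$, a distribution on $[n]$
> - sample $i_k\sim p_k$ using fresh randomness
> - $x_k=Q_k(M_k,i_k,\omega)\in\mathbb R^d$
> - $M_{k+1}=U_k\big(M_k,i_k,\nabla f_{i_k}(x_k),\omega\big)\in\{0,1\}^S$
>
> **Output:** $\hat x=\mathrm{Out}(M_T,\omega)$

The initialization grants a free pass over the data. Queries may be unbounded and may depend on the sampled index. Finite-precision implementations of SGD, momentum methods, Adam, SAG, SAGA and SRG all have this form.

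We call a method **$\rho$-spread** if always $p_k^i\le\rho/n$. Uniform sampling is the case $\rho=1$. Some such restriction is needed: with $\rho=n$ a method can repeat an index at will, and so can run SVRG with $O(d)$ words.

We measure memory by
$$m:=1+S/d.$$
Throughout, $n$ is even and $\kappa\le n$. For $\kappa>n$ our results apply with $n$ in place of $\kappa$. The letters $c$ and $C$ denote positive absolute constants, and $\log$ is the natural logarithm.

## 3. Construction

### 3.1. Motivation

We start from a chain of hidden directions $w_1,\dots,w_K$ that must be discovered in order. Such chains go back to Nemirovski & Yudin (1983) and Nesterov (2004). We use random directions and flat pieces, as in Woodworth & Srebro (2016).

We add to each component a large random linear term, its *mask*. The masks cancel in $F$, but a single gradient is nearly useless to a method that has not stored the corresponding mask.

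This is not yet enough, because one stored mask would reveal the next direction whenever its component is sampled. We therefore let each component hold only a noisy copy of each direction. About $r$ copies are needed to recover a direction, and this raises the condition number by a factor of about $r$. The difficulty is that the method needs only the *sum* of the copies, which fits in one vector. Section 4.1 shows that it cannot compute this sum in a small fraction of a pass.

### 3.2. The instance

We take $\mu=1$ and rescale at the end. Let $K\ge4$ be even, and set
$$N=\frac n2,\quad\delta=\frac1{8K},\quad\lambda=100K^2,\quad r=C_1mK^3,\quad s^2=C_2nK^6,\quad D=12\sqrt K.$$
We assume that
$$5000K^2r\le\kappa\le n,\qquad d\ge C_3\,rK^3\log n.\tag{1}$$
Here $C_1,C_2,C_3$ are sufficiently large absolute constants.

For $i\in[N]$ and $j\in[K]$, draw independently
$$w_j\sim\mathcal N(0,I/d),\qquad\zeta_{ij}\sim\mathcal N(0,I/d),\qquad b_i\sim\mathcal N(0,s^2I/d).$$
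Put $u_{ij}=w_j+\sqrt r\,\zeta_{ij}$. We call the collection $(w_j,(\zeta_{ij})_i)$ *level $j$*.

Let $\varphi$ be the function with $\varphi(0)=0$ and $\varphi'(z)=\min\{\max\{z,0\},1/K\}$. For $\ell\in[K]$ define
$$h_i^\ell(x)=\lambda\,\varphi\big(1-\langle u_{i1},x\rangle\big)+\lambda\sum_{j=2}^{\ell}\varphi\big(\langle w_{j-1}-u_{ij},x\rangle-\delta\big).$$
This function depends on level $\ell$ only through $u_{i\ell}$, and it does not depend on later levels.

To make distant queries uninformative, we take a smoothed maximum with a radial function. Set $\Lambda=3\lambda\sqrt{r/K}$ and $\Delta=\Lambda\sqrt K$, and define
$$v(x)=2\Lambda\Big(\sqrt{\|x\|^2+K}-5\sqrt K\Big),\qquad
\psi(z)=\begin{cases}0&z\le-\Delta,\\ (z+\Delta)^2/(4\Delta)&|z|\le\Delta,\\ z&z\ge\Delta.\end{cases}$$
Let $H_i^\ell=v+\psi(h_i^\ell-v)$. The $n$ components are
$$f_{i,\pm}(x)=H_i^K(x)\pm\langle b_i,x\rangle+\tfrac12\|x\|^2,\qquad i\in[N].$$

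**Lemma 1.** *There is an event $\mathcal E$ of probability at least $0.99$ on which:*

1. *Every component is $1$-strongly convex and $\kappa$-smooth.*
2. *$\nabla H_i^\ell(x)=\nabla v(x)$ for all $i,\ell$ and all $\|x\|\ge D$.*
3. *$\|x^*\|^2\le5K$, $\ \langle w_j,x^*\rangle\ge1/2$ for all $j$, and $\|\sum_{j>K/2}w_j\|^2\le2K$.*
4. *$s/2\le\|\nabla f_{i,\pm}(x)\|\le2s$ for all $i$ and all $\|x\|\le s/4$.*

Proofs not given in the main text are in the supplementary material.

## 4. Complexity analysis

### 4.1. Bounding what can be learned about a masked sum

We first consider a problem with no optimization in it. Let $b_i\sim\mathcal N(0,s^2I/d)$ and $\zeta_i\sim\mathcal N(0,I/d)$ for $i\in[N]$, with $N\ge8$. These vectors are independent of each other and of some side information $\Omega$.

A machine has a state $M_t$ that takes at most $\Gamma$ values. Its initial state may depend on the masks, but $(\zeta_i)_i$ is independent of $(M_0,(b_i)_i,\Omega)$.

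At step $t$, a uniform index $i_t\in[N]$ and an auxiliary variable $e_t$ are drawn, independently of each other and of everything so far. The machine observes $y_t^{i_t}$, where
$$y_t^i=b_i+g_t^i.$$
Here $g_t^i$ is a function of $(M_t,e_t,\zeta_i,\Omega)$ with $\mathbb E\|g_t^i\|^2\le G^2$. The next state is a function of $(M_t,i_t,y_t^{i_t},e_t,\Omega)$.

**Proposition 1.** *After $t_0=\lfloor N/8\rfloor$ steps,*
$$\mathbb E\,\Big\|\mathbb E\Big[\sum_{i=1}^N\zeta_i\ \Big|\ M_{t_0},\Omega\Big]\Big\|^2\le\frac{16\log\Gamma}{d}+\frac{4NG^2}{s^2}.$$

Without masks, a running sum would make the left side of order $N$. With them, it is at most of the order of the number of vectors that fit in memory, plus a signal-to-noise term.

The proof tracks an observer who is shown a random set of the pairs $(b_i,\zeta_i)$, and lets this set shrink as the stream advances. Comparing $k$ with $k+1$ revealed variables is an idea familiar from the pinning lemma (Montanari, 2008). Information-theoretic bounds for summing a stream appear in Braverman et al. (2020).

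*Proof.* Fix $t$. For $A\subseteq[N]$, let $\mathcal S_A$ be generated by $\Omega$, $e_t$ and $(b_j,\zeta_j)_{j\in A}$. Let $\mathcal G_A$ be generated by $\mathcal S_A$ and $M_t$. Define
$$Z_A=\sum_{j\notin A}\zeta_j,\qquad Y_A=\mathbb E[Z_A\mid\mathcal G_A],\qquad V_t(k)=\frac{\operatorname{avg}_{|A|=k}\mathbb E\|Y_A\|^2}{(N-k)^2}.$$
The variable $e_t$ has no effect on $Y_A$, and $V_0\equiv0$. We must bound $N^2V_{t_0}(0)$. In the first three steps, $|A|=k\le N/2$, $u=N-k$, and averages over $i$ run over $i\notin A$.

*Step 1: one observation says little about its own vector.* Let $i\notin A$. Given $\mathcal S_A$, the pair $(b_i,\zeta_i)$ has its original Gaussian law. The first part of Lemma 4 in the supplementary material gives
$$\mathbb E\big\|\mathbb E[\zeta_i\mid\mathcal G_A,y_t^i]\big\|^2\le\frac2d\Big(I(\zeta_i;M_t\mid\mathcal S_A)+I(\zeta_i;y_t^i\mid\mathcal G_A)\Big).$$
Given $(\zeta_i,\mathcal G_A)$, the vector $y_t^i$ is a fixed shift of $b_i$. With $\gamma=\mathcal N(0,s^2I/d)$, the second part of Lemma 4 gives
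$$I(\zeta_i;y_t^i\mid\mathcal G_A)\le\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(y_t^i\mid\zeta_i,\mathcal G_A)\,\|\,\gamma\big)\le2I(b_i;M_t\mid\zeta_i,\mathcal S_A)+\frac{dG^2}{s^2}.$$
By the chain rule, the parenthesis above is at most $2I(b_i,\zeta_i;M_t\mid\mathcal S_A)+dG^2/s^2$. The pairs outside $A$ are independent given $\mathcal S_A$, so these mutual informations sum to at most $\log\Gamma$. Hence
$$\operatorname{avg}_i\,\mathbb E\big\|\mathbb E[\zeta_i\mid\mathcal G_A,y_t^i]\big\|^2\le\eta:=\frac{8\log\Gamma}{dN}+\frac{2G^2}{s^2}.\tag{2}$$

*Step 2: the value of revealing one more pair.* Put $W_{A,i}=Y_{A\cup\{i\}}-\mathbb E[Z_{A\cup\{i\}}\mid\mathcal G_A]$. By orthogonality,
$$\mathbb E\|W_{A,i}\|^2=\mathbb E\|Y_{A\cup\{i\}}\|^2-\mathbb E\big\|\mathbb E[Z_{A\cup\{i\}}\mid\mathcal G_A]\big\|^2.$$
The average of $Z_{A\cup\{i\}}$ over $i$ is $(1-1/u)Z_A$. By Jensen's inequality, the average of the subtracted term is at least $(1-1/u)^2\,\mathbb E\|Y_A\|^2$. Averaging also over $A$, we get
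$$\operatorname{avg}_{A,i}\,\mathbb E\|W_{A,i}\|^2\le(u-1)^2\big(V_t(k+1)-V_t(k)\big).\tag{3}$$
In particular, $V_t(k)\le V_t(k+1)$.

*Step 3: one step of the machine.* The new state is determined by $\mathcal G_A$, $i_t$ and $y_t^{i_t}$. So the value of $\mathbb E\|Y_A\|^2$ at time $t+1$ is at most
$$\frac1N\sum_{i=1}^N\mathbb E\big\|\mathbb E[Z_A\mid\mathcal G_A,y_t^i]\big\|^2.$$
For $i\in A$, the observation is $\mathcal G_A$-measurable and the term equals $\mathbb E\|Y_A\|^2$.

For $i\notin A$, write $Z_A=Z_{A\cup\{i\}}+\zeta_i$. The observation is $\mathcal G_{A\cup\{i\}}$-measurable, so it moves the conditional mean of $Z_{A\cup\{i\}}$ by at most $W_{A,i}$ in $L^2$. The term is therefore at most
$$\mathbb E\|Y_A\|^2+2\,\mathbb E\|W_{A,i}\|^2+2\,\mathbb E\big\|\mathbb E[\zeta_i\mid\mathcal G_A,y_t^i]\big\|^2.$$
Using (2) and (3) and dividing by $u^2\ge N^2/4$, we obtain
$$V_{t+1}(k)\le V_t(k)+2\big(V_t(k+1)-V_t(k)\big)+\frac{8\eta}{N^2}.\tag{4}$$

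*Step 4: telescoping.* Let $a\le N/2-1$. Sum (4) over $0\le k<a$ and use $2V_t(a)\le V_t(a)+V_t(a+1)$ to get
$$\sum_{k<a}V_{t+1}(k)\le\sum_{k<a+2}V_t(k)+\frac{4\eta}N.$$
Apply this with $a=\lceil N/4\rceil+2(t_0-t-1)$ for $t=0,\dots,t_0-1$. By monotonicity in $k$,
$$\frac N4V_{t_0}(0)\le\sum_{k<\lceil N/4\rceil}V_{t_0}(k)\le\frac{4\eta t_0}N\le\frac\eta2.$$
Thus $N^2V_{t_0}(0)\le2N\eta$, which is the claim. ∎

### 4.2. Useful lemmas

Fix a method that samples uniformly and has at most $S+d/2$ bits. Extend it past its last iteration by keeping its state and querying the origin. We analyze a *truncated run* of this method, in which the levels are released one at a time. Set
$$\theta=\frac\delta4,\qquad\tau=\frac\theta{10\log n},\qquad\pi(y)=\frac1{1+e^{-(y-\theta)/\tau}}.$$

The run starts from the true initial state and goes through phases $\ell=2,\dots,K/2$. Phase $\ell$ repeats the following two operations.

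1. Before the next index is drawn, go through the $n$ points that the method might query next. For each such point $q$ with $\|q\|\le D$, toss a coin that shows heads with probability $\pi(\langle w_\ell,q\rangle)$. At the first head, the phase is *interrupted* and the next phase begins.
2. If there was no head, perform one iteration, with $H_i^\ell$ in place of $H_i^K$.

A phase that performs $t_0=\lfloor N/8\rfloor$ iterations is *complete*, and the next phase begins.

The gradients at the origin depend only on the masks and on level $1$. Hence, for $j\ge2$, everything that happens before phase $j$ is independent of level $j$. The coins detect when the method has found $w_\ell$, and they do so smoothly enough to reveal almost nothing about it.

**Lemma 2.** *Under (1), each phase is interrupted with probability at most $1/8$.*

**Lemma 3.** *Under (1), with probability at least $0.98$, all of the following hold:*

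- *The event $\mathcal E$ occurs.*
- *Every answer in the truncated run is the true gradient.*
- *If the method finishes during this run, then $\|\hat x-x^*\|^2\ge K/128$.*

### 4.3. Main results

We state the results at the scale $R=\sigma/(\mu\sqrt n)$. This is the scale of the error of SGD after one pass, where variance reduction begins to matter.

**Theorem 1.** *There are absolute constants $c\in(0,1/2)$ and $C$ with the following property. Let $\kappa\le n$, $d\ge C\kappa^{6/5}\log n$, $\sigma>0$ and $R=\sigma/(\mu\sqrt n)$. Consider a $\rho$-spread method with $S$ bits and $T$ iterations, and put $P=\max\{1,\rho T/n\}$. If*
$$P\le c\left(\frac{\kappa}{1+S/d}\right)^{1/5},$$
*then there is a problem in $\mathcal F(\sigma,R)$ on which*
$$\|x^*\|^2\le\frac{R^2}{P^5}\qquad\text{and}\qquad\mathbb P\left(\|\hat x-x^*\|^2\ge\frac{cR^2}{P^5}\right)\ge\frac12.$$
*On this problem, $\sigma/4\le\|\nabla f_i(x)\|\le\sigma$ for all $i$ and all $\|x\|\le\sigma/(8\mu)$.*

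In this range, then, the worst-case error decays at most polynomially in the number of passes. The hard problem has $\sigma_*\ge\sigma/4$, so the bound also holds in terms of $\sigma_*$.

For comparison we record two upper bounds, with memory counted in real numbers as usual. The first is the standard analysis of SAGA, and the second is an elementary implementation of SVRG.

**Proposition 2.** *Let $\kappa\le n$ and $R=\sigma/(\mu\sqrt n)$. Both methods below sample uniformly and evaluate one gradient per sample.*

*(a) SAGA, with a zero initial table and step size $1/(6\mu n)$, satisfies $\mathbb E\|x_T-x^*\|^2\le2e^{-T/(6n)}R^2$ on $\mathcal F(\sigma,R)$.*

*(b) There is a method that stores $O(\kappa)$ vectors and $O(n)$ further bits, and halves $\mathbb E[F(x)-F(x^*)]$ using $O(n\log^2n)$ samples in expectation.*

Theorem 1 shows that neither method can do with substantially less memory. In both corollaries, $\kappa$, $d$ and $R$ are as in Theorem 1.

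**Corollary 1.** *If a $\rho$-spread method has $\mathbb E\|\hat x-x^*\|^2<cR^2/(2P^5)$ throughout $\mathcal F(\sigma,R)$, then*
$$S>\big(c^5\kappa/P^5-1\big)\,d.$$
*In particular, for all $A,\rho\ge1$ there are constants $P_0$ and $c_0>0$, depending only on $A$ and $\rho$, such that the guarantee*
$$\mathbb E\|\hat x-x^*\|^2\le Ae^{-T/(An)}R^2$$
*at $T=P_0n$ requires $S\ge(c_0\kappa-1)d$.*

For $\kappa=n$ this is $\Omega(nd)$ bits: a constant fraction of a bit for every entry of the table of SAGA. Taking $P$ polylogarithmic shows that Proposition 2(b) is optimal up to logarithmic factors and the word length, provided $n\le\kappa d$.

**Corollary 2.** *Let $\kappa=n\ge CB$ and $S\le B(n+d)$, where $B\ge1$. A $\rho$-spread method with $\mathbb E\|\hat x-x^*\|^2\le R^2/n$ throughout $\mathcal F(\sigma,R)$ needs*
$$T=\Omega\big(n^{6/5}/(\rho B^{1/5})\big).$$
*SAGA needs only $T=\lceil6n\log(2n)\rceil$.*

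Theorem 1 uses the spread only along the trajectory. Given any method, replace each distribution that is not $\rho$-spread by the uniform one and apply the theorem. Then, with probability at least $1/2$, the original method either uses such a distribution or has the stated error.

This covers sampling by stored gradient norms. The probabilities of SRG have the form $\max\{\varepsilon_k,a_i/\lambda_k\}$, where the $a_i$ are the stored norms (El Hanchi & Stephens, 2021, Lemma 1). If these are initialized at the origin, SRG is $4$-spread on the hard problem for as long as its iterates stay in the ball of radius $\sigma/(8\mu)=\sqrt nR/8$.

## 5. Discussion

Our results show that a method matching SAGA must make one of two concessions. It must keep $\Omega(\kappa d)$ bits, or it must be able to return to particular components much sooner than chance allows. SAG and SAGA make the first concession, and SVRG and SARAH make the second.

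The theorem identifies the memory threshold, but not the exact cost of falling below it. We do not know whether the exponent $1/5$ is optimal. The theorem also does not cover shuffled orders, in which a method may know its future indices.

Finally, the bound is a worst-case statement in high dimension. It is consistent with the $O(n)$ tables available for generalized linear models, where a component gradient is determined by one scalar and a data point that can be read again.

## References

Agarwal, A. and Bottou, L. A lower bound for the optimization of finite sums. *ICML*, 2015.

Arjevani, Y. Limitations on variance-reduction and acceleration schemes for finite sum optimization. *NeurIPS*, 2017.

Arjevani, Y., Daniely, A., Jegelka, S., and Lin, H. On the complexity of minimizing convex finite sums without using the indices of the individual functions. arXiv:2002.03273, 2020.

Braverman, M., Garg, S., and Woodruff, D. The coin problem with applications to data streams. *FOCS*, 2020.

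Defazio, A., Bach, F., and Lacoste-Julien, S. SAGA: A fast incremental gradient method with support for non-strongly convex composite objectives. *NeurIPS*, 2014.

El Hanchi, A. and Stephens, D. A. Stochastic reweighted gradient descent. arXiv:2103.12293, 2021.

Gill, R. D. and Levit, B. Y. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli*, 1995.

Gower, R. M., Richtárik, P., and Bach, F. Stochastic quasi-gradient methods: Variance reduction via Jacobian sketching. arXiv:1805.02632, 2018.

Hofmann, T., Lucchi, A., Lacoste-Julien, S., and McWilliams, B. Variance reduced stochastic gradient descent with neighbors. *NeurIPS*, 2015.

Johnson, R. and Zhang, T. Accelerating stochastic gradient descent using predictive variance reduction. *NeurIPS*, 2013.

Marsden, A., Sharan, V., Sidford, A., and Valiant, G. Efficient convex optimization requires superlinear memory. *COLT*, 2022.

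Medyakov, D., Molodtsov, G., Chezhegov, S., Rebrikov, A., and Beznosikov, A. Variance reduction methods do not need to compute full gradients: Improved efficiency through shuffling. arXiv:2502.14648, 2025.

Menart, M., Nikolov, A., and Shamir, O. Stronger memory-query tradeoffs for convex optimization: The limitations of subquadratic memory. arXiv:2607.24827, 2026.

Montanari, A. Estimating random variables from random sparse observations. *European Transactions on Telecommunications*, 2008.

Nemirovski, A. and Yudin, D. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

Nesterov, Y. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.

Nguyen, L. M., Liu, J., Scheinberg, K., and Takáč, M. SARAH: A novel method for machine learning problems using stochastic recursive gradient. *ICML*, 2017.

Raj, A. and Stich, S. U. k-SVRG: Variance reduction for large scale optimization. arXiv:1805.00982, 2018.

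Schmidt, M., Le Roux, N., and Bach, F. Minimizing finite sums with the stochastic average gradient. *Mathematical Programming*, 2017.

Sharan, V., Sidford, A., and Valiant, G. Memory-sample tradeoffs for linear regression with small error. *STOC*, 2019.

Sokolov, I., Condat, L., and Richtárik, P. SILAGE: Memory-efficient, full-gradient-free nonconvex optimization for nested finite sums. arXiv:2606.15832, 2026.

Vershynin, R. *High-Dimensional Probability*. Cambridge University Press, 2018.

Woodworth, B. and Srebro, N. Tight complexity bounds for optimizing composite objectives. *NeurIPS*, 2016.

# Supplementary material

## A. Standard results

**Lemma 4.** *Let $\gamma=\mathcal N(0,\beta I)$, let $\nu$ be a distribution with mean $\bar\nu$, and let $\nu_g$ be its shift by a vector $g$. Then*
$$\|\bar\nu\|^2\le2\beta\,\mathrm{KL}(\nu\|\gamma),\qquad\mathrm{KL}(\nu_g\|\gamma)\le2\,\mathrm{KL}(\nu\|\gamma)+\|g\|^2/\beta.$$

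*Proof.* We may assume that the divergence is finite. Shifts preserve entropy, so
$$\mathrm{KL}(\nu_g\|\gamma)=\mathrm{KL}(\nu\|\gamma)+\frac{2\langle\bar\nu,g\rangle+\|g\|^2}{2\beta}.$$
Taking $g=-\bar\nu$ gives the first claim. The second follows from the first and $2\langle\bar\nu,g\rangle\le\|\bar\nu\|^2+\|g\|^2$. ∎

We also use the following Gaussian facts (Vershynin, 2018). Let $Z$ be a $d\times K$ matrix with independent $\mathcal N(0,I/d)$ columns, and let $z$ be one of its columns. For $t\ge0$:

- $\mathbb P\big(\|Z\|_{\mathrm{op}}>1+\sqrt{K/d}+t\big)\le2e^{-cdt^2}$. In particular, $\mathbb E\|Z\|_{\mathrm{op}}^2\le C$ when $K\le d$.
- $\mathbb P\big(|\|z\|-1|>t\big)\le2e^{-cdt^2}$.
- $\mathbb P\big(|\langle z,x\rangle|>t\|x\|\big)\le2e^{-dt^2/2}$ for every fixed $x$.

## B. Missing proofs

### B.1. Proof of Lemma 1

Put $x^\circ=2\sum_jw_j$ and $\bar\zeta_j=\frac1N\sum_i\zeta_{ij}$. Let $\mathcal E$ be the event that, for all $i,j,\ell$:

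- (E1) The matrices with columns $(w_j)_j$ and $(\zeta_{ij})_j$ have operator norm at most $2$.
- (E2) $|\langle w_j,x^\circ\rangle-2|\le\delta/4$ and $\sqrt r\,|\langle\zeta_{ij},x^\circ\rangle|\le\delta/2$.
- (E3) $\|\sum_{j\le\ell}\bar\zeta_j\|\le2\sqrt{K/N}$.
- (E4) $0.9s\le\|b_i\|\le1.1s$.

With probability $0.999$, the deviations in (E2) are all $O(\sqrt{rK\log n/d})$. By (1) they are within the stated bounds. The other conditions fail with total probability at most $Cne^{-cd}$. So $\mathbb P(\mathcal E)\ge0.99$.

*Part 1.* Let $A_i$ be the matrix with columns $-u_{i1}$ and $w_{j-1}-u_{ij}$ for $2\le j\le K$. By (E1), $\|A_i\|_{\mathrm{op}}\le4+2\sqrt r\le3\sqrt r$. The function $\varphi$ is convex and $1$-smooth, with $0\le\varphi'\le1/K$. Hence $h_i^\ell$ is convex, $9\lambda r$-smooth and $\Lambda$-Lipschitz. The function $v$ is convex, $(2\Lambda/\sqrt K)$-smooth and $2\Lambda$-Lipschitz.

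The map $(p,q)\mapsto q+\psi(p-q)$ is convex and nondecreasing in each argument, so $H_i^\ell$ is convex. Its gradient is
$$\nabla H_i^\ell=\psi'\,\nabla h_i^\ell+(1-\psi')\,\nabla v,\tag{5}$$
where $\psi'\in[0,1]$ is evaluated at $h_i^\ell-v$. Since $\psi'$ is $(2\Delta)^{-1}$-Lipschitz, the smoothness constant of $H_i^\ell$ is at most
$$\max\{9\lambda r,\,2\Lambda/\sqrt K\}+\frac{(3\Lambda)^2}{2\Delta}\le13\lambda r.$$
Finally, $13\lambda r+1\le\kappa$ by (1).

*Part 2.* We have $h_i^\ell(x)\le\lambda/K+\Lambda\|x\|\le\Delta+\Lambda\|x\|$ and $v(x)\ge2\Lambda\|x\|-10\Delta$. For $\|x\|\ge D$ this gives $h_i^\ell-v\le-\Delta$, so $\psi'=0$ in (5).

*Part 3.* By (E2), every argument of $\varphi$ is nonpositive at $x^\circ$, so $h_i^K(x^\circ)=0$. Also $\|x^\circ\|^2=2\sum_j\langle w_j,x^\circ\rangle\le5K$. Hence $v(x^\circ)\le-\Delta$, and $H_i^K(x^\circ)=0$.

The masks cancel in $F$, and $H_i^K\ge h_i^K\ge0$. Comparing $F(x^*)$ with $F(x^\circ)$ gives
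$$\frac1N\sum_ih_i^K(x^*)+\frac12\|x^*\|^2\le\frac52K.\tag{6}$$
In particular, $\|x^*\|^2\le5K$.

Suppose that $\langle w_\ell,x^*\rangle<1/2$ for some $\ell$. Let $z_j$ be the average over $i$ of the argument of the $j$-th term of $h_i^K(x^*)$. These averages telescope:
$$\sum_{j\le\ell}z_j=1-\langle w_\ell,x^*\rangle-(\ell-1)\delta-\sqrt r\,\Big\langle\sum_{j\le\ell}\bar\zeta_j,x^*\Big\rangle.$$
By (E3) and (1), the last term is at most $6K\sqrt{r/N}\le1/8$ in absolute value. So the sum is at least $1/4$. Apply Jensen's inequality over $i$ and then over $j$, padding with zeros to $K$ terms:
$$\frac1N\sum_ih_i^K(x^*)\ge\lambda K\,\varphi\Big(\frac1{4K}\Big)=\frac{100K}{32}.$$
This contradicts (6). The bound on $\|\sum_{j>K/2}w_j\|$ follows from (E1).

*Part 4.* By (5), $\|\nabla H_i^K\|\le2\Lambda$. By (1), $\Lambda^2\le18Kn$, so $2\Lambda\le s/10$ when $C_2$ is large. The claim follows from (E4) and the triangle inequality. ∎

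### B.2. Proof of Lemma 2

Fix $\ell$, and write $w=w_\ell$, $\zeta_i=\zeta_{i\ell}$ and $u_i=u_{i\ell}$. Let $p$ be the probability that phase $\ell$ is interrupted. Let $X$ be the point whose coin showed heads, with $X=0$ if there is none. Then $\mathbb E\|X\|^2\le D^2p$.

*Applying Proposition 1.* Let $\Omega$ consist of the tape, the levels below $\ell$, and $w$. The state of the machine consists of the state of the method, the iteration number, and a record of which point showed heads, if any. We freeze this state after an interruption. The extra data take at most $d/2$ bits, so $\Gamma\le2^{md}$. The point $X$ is a function of the final state and $\Omega$.

The variable $e_t$ contains the sign of the sampled component and the randomness for the coins. The phase starts at a stopping time, before the next index is drawn, so the indices are fresh. The vectors $(\zeta_i)_i$ are independent of the starting state, the masks and $\Omega$.

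The answer to a query $x$ is $\pm b_i+\nabla H_i^\ell(x)+x$. Since $x$ and the sign are known, this is equivalent to observing $b_i\pm\nabla H_i^\ell(x)$. By (5), for every draw of the instance,
$$\|\nabla H_i^\ell(x)\|\le\max\{\lambda\|A_i\|_{\mathrm{op}}/\sqrt K,\ 2\Lambda\}.$$
So we may take $G^2=CK^3r$. Proposition 1 bounds the second moment of the conditional mean of $\sum_i\zeta_i$ by
$$\Phi:=12m+\frac{4NG^2}{s^2}\le\Big(\frac{12}{C_1}+\frac C{C_2}\Big)\frac r{K^3}.\tag{7}$$
By the Cauchy–Schwarz inequality,
$$\mathbb E\Big\langle\sum_i\zeta_i,X\Big\rangle\le D\sqrt{p\,\Phi}.\tag{8}$$

*From the sum to the hidden direction.* We use the score identity that underlies the van Trees inequality (Gill & Levit, 1995). Let $q_1,q_2,\dots$ be the points tested in this phase. Let $B_\nu\in\{0,1\}$ be the outcome of the $\nu$-th toss, and put $\pi_\nu=\pi(\langle w,q_\nu\rangle)$.

Condition on the tape, the masks, the earlier levels, the earlier tosses, the index sequence, $(u_i)_i$ and $(B_\nu)_\nu$. These determine all the $q_\nu$ and $X$, because the answers depend on level $\ell$ only through the $u_i$. The conditional density of $w$ is proportional to
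$$\exp\Big(-\frac d2\|w\|^2-\frac d{2r}\sum_i\|u_i-w\|^2\Big)\prod_\nu\pi_\nu^{B_\nu}(1-\pi_\nu)^{1-B_\nu}.$$
This density is smooth and has Gaussian decay, so the gradient of its logarithm has conditional mean zero. That gradient is
$$-d\,w+\frac d{\sqrt r}\sum_i\zeta_i+\frac1\tau J,\qquad J:=\sum_\nu(B_\nu-\pi_\nu)\,q_\nu.$$
Taking its inner product with $X$ yields
$$\mathbb E\langle w,X\rangle=\frac1{\sqrt r}\,\mathbb E\Big\langle\sum_i\zeta_i,X\Big\rangle+\frac1{\tau d}\,\mathbb E\langle J,X\rangle.$$

Given the instance, $J$ is a sum of martingale differences, and at most one toss shows heads. Hence
$$\mathbb E\|J\|^2\le D^2\,\mathbb E\sum_\nu\pi_\nu=D^2\,\mathbb E\sum_\nu B_\nu=D^2p.$$
By (1), $D^2/(\tau d)\le\theta/4$. Together with (8), this gives
$$\mathbb E\langle w,X\rangle\le D\sqrt{p\,\Phi/r}+\theta p/4.\tag{9}$$

*Conclusion.* The phase has at most $n^2$ tosses, and $\pi(y)\le e^{(y-\theta)/\tau}$. Therefore
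$$\mathbb E\langle w,X\rangle\ge\frac{\theta p}2-n^2\sup_y\Big(\frac\theta2-y\Big)_+e^{(y-\theta)/\tau}\ge\frac{\theta p}2-n^2\tau e^{-\theta/(2\tau)}\ge\frac{\theta p}2-\frac\theta{n^3}.$$
If $p>1/8$, comparing this with (9) gives $\theta p/8\le D\sqrt{p\,\Phi/r}$. It follows that
$$p\le\frac{64D^2\Phi}{\theta^2r}=\frac{CK^3\Phi}r.$$
By (7), the right side is at most $1/8$ when $C_1$ and $C_2$ are large. This is a contradiction. ∎

### B.3. Proof of Lemma 3

The truncated run has at most $n^2$ iterations and $n^3$ tosses. We exclude three kinds of events.

(a) In some phase $\ell$, a tested point with $\langle w_\ell,q\rangle>\delta/2$ shows tails. Each toss does this with probability at most $e^{-\theta/\tau}=n^{-10}$.

(b) In some phase $\ell$, a query $x$ to a component $(i,\pm)$ has $\|x\|\le D$, and $|\langle w_j,x\rangle|$ or $|\langle u_{ij},x\rangle|$ exceeds $\delta/4$ for some $j>\ell$. The run before phase $j$ is independent of level $j$. So each inner product does this with probability at most
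$$2\exp\Big(-\frac{d\delta^2}{32(1+r)D^2}\Big)\le n^{-10},$$
by (1).

(c) The method finishes during the run, $\|\hat x\|\le D$, and $\langle w_j,\hat x\rangle>\delta/4$ for some $j>K/2$. These levels are independent of the whole run, so the same estimate applies.

By a union bound and Lemma 1, with probability at least $0.98$ the event $\mathcal E$ occurs and none of (a), (b), (c) does. Assume this from now on.

Consider a query $x$ in phase $\ell$. If $\|x\|>D$, the truncated and true gradients agree by Lemma 1(2).

Otherwise $x$ was tested and showed tails, so $\langle w_\ell,x\rangle\le\delta/2$. Together with the exclusion of (b), this gives $\langle w_{j-1}-u_{ij},x\rangle<\delta$ for every $j>\ell$. Thus $h_i^\ell$ and $h_i^K$ agree near $x$, and the answer is again the true gradient.

It remains to bound the error. If $\|\hat x\|>D$, then $\|\hat x-x^*\|\ge9\sqrt K$. Otherwise, put $w^+=\sum_{j>K/2}w_j$. By Lemma 1(3) and the exclusion of (c),
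$$\|\hat x-x^*\|\ge\frac{\langle w^+,x^*-\hat x\rangle}{\|w^+\|}\ge\frac{K/8}{\sqrt{2K}}=\sqrt{\frac K{128}}.\qquad∎$$

### B.4. Proof of Theorem 1

*Reduction to uniform sampling.* Draw a uniform index $i$ and accept it with probability $np_k^i/\rho$. If it is accepted, perform the next iteration of the given method. Otherwise, query the origin and discard the answer.

Each draw is accepted with probability $1/\rho$, and an accepted index has law $p_k$. So the simulation needs $\rho T\le Pn$ draws in expectation. Stop it after $T'=\lceil6Pn\rceil$ draws, with output $0$ if it has not finished. By Markov's inequality, it finishes with probability at least $5/6$. Its only additional memory is a counter up to $T\le n^2$, which takes at most $d/2$ bits.

*Parameters.* Let $K=2\lceil280P\rceil+2$, so that $P\le K\le564P$. For $c$ small, the hypothesis on $P$ gives $5000C_1mK^5\le\kappa$, which is the first condition in (1). It also gives $rK^3\le\kappa^{6/5}$, so the second condition holds when $C$ is large.

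*The lower bound.* The truncated run of the simulation has $K/2-1\ge280P$ phases. By Lemma 2 and Markov's inequality, at least half of them are complete with probability at least $3/4$. A complete phase has $t_0\ge n/20$ iterations. On this event the run therefore lasts at least $7Pn\ge T'$ iterations.

Combine this with Lemma 3. With probability at least $2/3$, the event $\mathcal E$ occurs and the true run of the simulation ends with $\|\hat x-x^*\|^2\ge K/128$. By averaging, this error bound holds with probability at least $2/3$ for some fixed instance in $\mathcal E$. On that instance, the original method has this error with probability at least $2/3-1/6=1/2$.

*Scaling.* Replace each component $f$ by $x\mapsto\mu a^2f(x/a)$, where $a=\sigma/(2\mu s)$. A method for the scaled problems is a method for the unscaled ones, with the same memory and spread.

The scaled components are $\mu$-strongly convex and $L$-smooth. By Lemma 1(4), their gradient norms lie in $[\sigma/4,\sigma]$ on the ball of radius $as/4=\sigma/(8\mu)$, and this ball contains the minimizer. Finally,
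$$a^2K=\frac{R^2}{4C_2K^5}.$$
The squared norm of the minimizer is at most $5a^2K\le R^2/P^5$. With probability at least $1/2$, the squared error is at least $a^2K/128\ge cR^2/P^5$. ∎

### B.5. Proof of Proposition 2

*(a)* Let $(g^i)_i$ be the table, $\alpha$ the step size, and
$$E=\frac1n\sum_i\|g^i-\nabla f_i(x^*)\|^2,\qquad\Pi=F(x)-F(x^*).$$
We use the standard inequality $\frac1n\sum_i\|\nabla f_i(x)-\nabla f_i(x^*)\|^2\le2L\Pi$ (Johnson & Zhang, 2013). It shows that the unbiased SAGA direction has second moment at most $4L\Pi+2E$. One step therefore gives
$$\mathbb E\|x^+-x^*\|^2\le(1-\alpha\mu)\|x-x^*\|^2-2\alpha\Pi+\alpha^2(4L\Pi+2E),$$
$$\mathbb E\,E^+\le(1-1/n)E+2L\Pi/n.$$
Since $\alpha=1/(6\mu n)\le1/(6L)$, the quantity $\|x-x^*\|^2+4n\alpha^2E$ contracts by $1-1/(6n)$ in expectation. Its initial value is at most $R^2+R^2/9$.

*(b)* By Theorem 1 of Johnson & Zhang (2013), an epoch of SVRG with $q$ independent uniform indices and step size $\alpha$ multiplies the expected suboptimality by at most
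$$\frac1{\mu\alpha(1-2L\alpha)q}+\frac{2L\alpha}{1-2L\alpha}.$$
Here the new snapshot is a uniformly chosen inner iterate. The factor is at most $1/2$ for $\alpha=1/(10L)$ and $q=\lceil50\kappa\rceil$. We implement one such epoch.

Draw independent uniform indices $I_1,\dots,I_q$ from the tape. First read the stream until every index has appeared, always querying the snapshot. Using an $n$-bit checklist, accumulate the full gradient and store the snapshot gradients of $I_1,\dots,I_q$. This takes $O(n\log n)$ samples in expectation.

Let $B$ be the largest multiplicity among $I_1,\dots,I_q$. Since $q\le50n$, we have $\mathbb E B=O(\log n)$. Give the slots that share an index distinct colors in $[B]$, and give each new sample an independent uniform color. When the index and color of a slot first arrive, perform the SVRG step for that slot. This needs one gradient, at the current iterate.

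The $q$ pairs of index and color are distinct. They therefore arrive in a uniformly random order that is independent of $(I_1,\dots,I_q)$. The indices used are thus independent and uniform, as required. Serving all slots takes $O(n\,\mathbb E[B]\log q)=O(n\log^2n)$ samples in expectation. ∎

### B.6. Proof of Corollaries 1 and 2

Whenever Theorem 1 applies, the expected squared error on its problem is at least $cR^2/(2P^5)$. A smaller error therefore forces $P>c(\kappa/m)^{1/5}$, which is the first claim of Corollary 1.

For the second claim, choose an integer $P_0\ge1$ with $Ae^{-P_0/A}<c/(2(\rho P_0)^5)$, and put $c_0=c^5/(\rho P_0)^5$.

In Corollary 2 we have $d\ge n$, so $m\le3B$. If $P\le c(n/3B)^{1/5}$, then Theorem 1 applies and the expected squared error is at least $3BR^2/(2c^4n)>R^2/n$. Hence $P>c(n/3B)^{1/5}$. This exceeds $1$ when $n\ge CB$, so $P=\rho T/n$, and the bound on $T$ follows. The claim about SAGA follows from Proposition 2(a). ∎
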